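\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Recovering spacetime from time functions\\ without local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minguzzi proved that the topology, causal order and Lorentzian distance of a locally compact $\sigma$-compact stable spacetime are determined by its continuous rushing functions. We extend this theorem to spacetimes that need be neither locally compact nor $\sigma$-compact. In particular, it holds on every Lindel\"of (for instance, Polish) stable spacetime with continuous distance in which each event is a limit of its chronological past and of its chronological future. We also strengthen the conclusion. A continuous rushing function can be inserted between an upper and a lower semi-continuous one, and the distance formula is a minimum. Under global hyperbolicity the abstract lattice of rushing functions, with its elementary operations, determines the set of events as well. Counterexamples show that the new hypotheses cannot be dropped.
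\end{abstract}

\tableofcontents

\section{Introduction}

A function on a spacetime is \emph{rushing} if, between causally related events, it grows at least by their Lorentzian distance. A family of functions that distinguishes the points of a set turns that set into a spacetime on which the functions are rushing \cite[Thm.\ 4.1]{M}. This work is concerned with the question of which spacetimes arise in this way.

For manifolds the question goes back to the distance formula conjectured by Parfionov and Zapatrin \cite{PZ}, and it was answered by Minguzzi \cite{Mcone}. He later removed the manifold structure. He showed that a \emph{locally compact $\sigma$-compact} stable spacetime is recovered from its continuous rushing functions and, if second-countable, from its rushing time functions \cite[Thm.\ 5.8]{M}. To our knowledge this is the most general result of its kind. It is applied to Lorentzian metric spaces in \cite{Mlms}. Other constructions on abstract spacetimes give time functions adapted to the order \cite{BG,Mposet}, or rushing functions that need be neither finite nor continuous \cite[Lemma 3.5]{octet}.

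The two compactness assumptions exclude spacetimes modeled on infinite-dimensional Banach spaces, and they are not among the axioms of Lorentzian pre-length spaces \cite{KS}. They cannot simply be deleted. On two copies of any metrizable space that violates one of them there is a globally hyperbolic spacetime without continuous rushing functions (Thm.\ \ref{nogo}). We therefore look for a causal substitute.

Our observation is that a neighborhood need not be compact, provided it is the \emph{convex hull} of a small compact set. A small chronological diamond, for example, is controlled by its two tips, whatever the dimension. We call this property \emph{causal local compactness}, and use it to define the class of \emph{tame} spacetimes (Def.\ \ref{tame}). The class contains the spacetimes of \cite[Thm.\ 5.8]{M}, and also Polish spacetimes that are nowhere locally compact and not $\sigma$-compact. For tame spacetimes we prove the following.
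\begin{itemize}
\item Between an upper semi-continuous rushing function and a larger lower semi-continuous one there is a continuous one (Thm.\ \ref{sandwich}).
\item Continuous rushing functions extend from compact sets. They recover the order and the distance, the infimum in the distance formula being attained. They recover the topology precisely when it has a basis of convex sets. This is our main result (Thm.\ \ref{main}), and it contains \cite[Thm.\ 5.8]{M}.
\item Given such a basis, global hyperbolicity holds if and only if every character of the lattice of continuous rushing functions comes from an event (Thm.\ \ref{events}). In that case the underlying set is recovered too.
\end{itemize}

We rely on Nachbin's theory \cite{N} and on Minguzzi's product trick \cite{Mcone,M}. In \cite{M} rushing functions are obtained from level sets of isotone functions on $X\times\R$. Here they are obtained by integration along the fibers, which preserves upper and lower bounds exactly. Our statements have classical relatives: Priestley's ordered version of the Kat\v{e}tov--Tong theorem \cite{P}, Matou\v{s}kov\'a's extension theorem for continuous Lipschitz functions \cite{Ma}, the duality theory of Levin and Milyutin on compact spaces \cite{LM}, and Kaplansky's recovery of a compact space from its lattice of continuous functions \cite{Ka}.

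Let us fix the terminology. A \emph{closed ordered space} is a topological space with an order whose graph is closed. Such a space is Hausdorff. We write $J^+(S)$ and $J^-(S)$ for the increasing and decreasing hulls of $S$, and $J(S):=J^+(S)\cap J^-(S)$ for its convex hull. These sets are closed when $S$ is compact \cite{N}. A set is \emph{convex} if $J(S)=S$. The space is \emph{locally convex} if each point has a base of convex neighborhoods, and \emph{weakly convex} if the open convex sets form a basis. It is \emph{normally ordered} if any closed increasing set $A$ and closed decreasing set $B$ with $A\cap B=\emptyset$ lie in disjoint open sets, respectively increasing and decreasing. Nachbin's Urysohn lemma then gives a continuous isotone function with values in $[0,1]$ that equals $1$ on $A$ and $0$ on $B$.

A Hausdorff space is a \emph{$k_\omega$-space} if it is the union of an increasing sequence of compact sets $K_n$, called admissible, such that a set is closed whenever its intersection with each $K_n$ is closed. Locally compact Lindel\"of spaces are of this kind. So is the product of two $k_\omega$-spaces, with the product of admissible sequences being admissible \cite{FS}.

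\section{Tame spacetimes}

We use the definitions of \cite{M}. A \emph{weakly stable spacetime} $(X,\sT,\le,d)$ is a non-empty closed ordered space with an upper semi-continuous function $d:X\times X\to[0,\infty)$ that vanishes outside $\le$ and satisfies $d(x,y)+d(y,z)\le d(x,z)$ for $x\le y\le z$. The time separation $\tau$ equals $d$ on $\le$ and $-\infty$ elsewhere. It is upper semi-continuous, and for all $x,y,z$
\begin{equation}\label{rti}
\tau(x,x)=0,\qquad \tau(x,y)+\tau(y,z)\le\tau(x,z).
\end{equation}
The spacetime is \emph{stable} if it is locally convex. It is \emph{globally hyperbolic} if, in addition, $J(K)$ is compact for every compact $K$.

A function $u:X\to[-\infty,\infty]$ is \emph{rushing} if $u(x)+d(x,y)\le u(y)$ whenever $x\le y$. This property is preserved by suprema, infima and addition of constants. We denote by $\cR$ the set of real-valued continuous rushing functions. A \emph{time function} is a continuous real function $t$ such that $t(x)<t(y)$ whenever $x\le y$ and $x\ne y$.

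A non-empty family $\cF$ of real functions induces the initial topology $\sT_\cF$, the relation $\le_\cF$ given by $f(x)\le f(y)$ for all $f\in\cF$, and the distance
\[
d_\cF(x,y):=\inf_{f\in\cF}[f(y)-f(x)]^+ .
\]
The spacetime is \emph{$\cR$-completely regular} if $\cR\neq\emptyset$ and $\cR$ induces $\sT$, $\le$ and $d$.

The product trick associates to $X$ the closed ordered space $X^\times:=X\times\R$ with
\[
(x,a)\le^\downarrow(y,b)\quad\Longleftrightarrow\quad b\le a+\tau(x,y).
\]
A real function $u$ is rushing iff $(x,r)\mapsto u(x)-r$ is isotone on $X^\times$.

\begin{definition}
A closed ordered space is \emph{causally locally compact} if for every point $x$ and every neighborhood $O$ of $x$ there is a compact set $K\subset O$ such that $J(K)$ is a neighborhood of $x$. It has \emph{open hulls} if $J^+(O)$ and $J^-(O)$ are open for every open set $O$.
\end{definition}

Local compactness implies causal local compactness. Spaces with open hulls are known in order topology as $I$-spaces. In such a space the interior of an increasing set $S$ is increasing, because $J^+(\Int S)$ is an open subset of $S$. The same holds for decreasing sets.

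\begin{definition}\label{tame}
A weakly stable spacetime is \emph{tame} if it is of at least one of the following types:
\begin{itemize}
\item[(A)] $X$ is a $k_\omega$-space;
\item[(B)] $X$ is causally locally compact and $\sigma$-compact;
\item[(C)] $X$ is causally locally compact and Lindel\"of, and $X^\times$ has open hulls.
\end{itemize}
\end{definition}

The spacetimes of \cite[Thm.\ 5.8]{M} are of both types (A) and (B). For type (A), the inequality $\cR\neq\emptyset$ is \cite[Lemma 5.2]{M}, and the arguments of that paper could also be made to give ${\le}={\le_\cR}$ and $d=d_\cR$. The substantial gain in generality comes from types (B) and (C).

Type (C) covers a familiar situation. Let $I^+(x):=\{y:d(x,y)>0\}$ and $I^-(x):=\{y:d(y,x)>0\}$. We call the spacetime \emph{approximating} if every $x$ lies in the closures of both $I^+(x)$ and $I^-(x)$, cf.\ \cite{BG}.

\begin{proposition}\label{approx}
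Let $X$ be a weakly stable spacetime with continuous $d$.
\begin{itemize}
\item[(i)] If $X$ has open hulls, then so does $X^\times$.
\item[(ii)] If $X$ is approximating, then it is causally locally compact and has open hulls. Hence it is of type (C) provided it is Lindel\"of.
\end{itemize}
\end{proposition}

\begin{proof}
We treat increasing hulls, the other case being dual.

(i) Let $W\subset X^\times$ be open, $(x,a)\in W$ and $(x,a)\le^\downarrow(y,b)$. Choose $\epsilon>0$ and open sets $O\ni x$, $O'\ni y$ such that $O\times\{a+2\epsilon\}\subset W$ and $d>d(x,y)-\epsilon$ on $O\times O'$. Let $y'\in O'\cap J^+(O)$ and $b'<b+\epsilon$, and take $x'\in O$ with $x'\le y'$. Then
\[
b'<a+d(x,y)+\epsilon<a+2\epsilon+d(x',y'),
\]
so $(y',b')\in J^+(W)$. These points $(y',b')$ form a neighborhood of $(y,b)$.

(ii) Let $O$ be open and $x\in O$. Pick $p\in O\cap I^-(x)$ and $q\in O\cap I^+(x)$. The set $J(\{p,q\})$ contains the open neighborhood $I^+(p)\cap I^-(q)$ of $x$. Moreover, if $x\le y$ then $d(p,y)\ge d(p,x)>0$, so $y\in I^+(p)\subset J^+(O)$. Thus $J^+(O)$ is open.
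\end{proof}

\begin{example}
Give $\R\times\ell^2$ the Minkowski order and distance. By Prop.\ \ref{approx} it is of type (C), although it is nowhere locally compact and not $\sigma$-compact. It remains of type (C) for every other continuous Lorentzian distance compatible with the order. If $\ell^2$ is replaced by its subspace of finitely supported sequences, we get a spacetime of type (B), for every finite upper semi-continuous Lorentzian distance. Neither space is of type (A), since first-countable $k_\omega$-spaces are locally compact \cite{FS}.
\end{example}

\section{Separation in the product space}

\begin{proposition}\label{normal}
Let $Y$ be a causally locally compact closed ordered space. If $Y$ is $\sigma$-compact, or if it is Lindel\"of and has open hulls, then it is normally ordered.
\end{proposition}

\begin{proof}
We use the following fact and its dual.
\begin{itemize}
\item[$(*)$] A compact set $C$ disjoint from a closed decreasing set $B$ has a closed increasing neighborhood disjoint from $B$.
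\end{itemize}
Indeed, for $y\in C$ choose a compact $K_y\subset Y\setminus B$ such that $J(K_y)$ is a neighborhood of $y$. Then $J^+(K_y)$ is a closed increasing neighborhood of $y$, and it misses $B$ because $Y\setminus B$ is increasing. A finite union of these sets is a neighborhood of $C$.

Let $A$ be closed increasing and $B$ closed decreasing, with $A\cap B=\emptyset$.

Suppose that $Y$ is the union of an increasing sequence of compact sets $C_n$. Put $A_0=A$ and $B_0=B$. Let $A_n$ be the union of $A_{n-1}$ with a closed increasing neighborhood of $A_{n-1}\cap C_n$ that misses $B_{n-1}$. Then let $B_n$ be the union of $B_{n-1}$ with a closed decreasing neighborhood of $B_{n-1}\cap C_n$ that misses $A_n$. The sets $\bigcup_nA_n$ and $\bigcup_nB_n$ are disjoint, and respectively increasing and decreasing. A point of the first belongs to $A_{n-1}\cap C_n\subset\Int A_n$ for large $n$. Hence the first set is open, and similarly so is the second.

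Suppose instead that $Y$ is Lindel\"of with open hulls. Here we adapt Tychonoff's normality argument, as done under second-countability in \cite{Ke,Mnorm}. By $(*)$ and the Lindel\"of property there are closed increasing sets $A_n$, disjoint from $B$, whose interiors cover $A$. Likewise there are closed decreasing sets $B_n$, disjoint from $A$, whose interiors cover $B$. The open sets
\[
U=\bigcup_n\Big(\Int A_n\setminus\bigcup_{m\le n}B_m\Big),\qquad
V=\bigcup_n\Big(\Int B_n\setminus\bigcup_{m\le n}A_m\Big)
\]
are disjoint and contain $A$ and $B$, respectively. Since $\Int A_n$ is increasing and $\Int B_n$ is decreasing, $U$ is increasing and $V$ is decreasing.
\end{proof}

\begin{corollary}\label{prodnormal}
If $X$ is tame, then $X^\times$ is normally ordered.
\end{corollary}

\begin{proof}
For type (A), $X^\times$ is a $k_\omega$-space, and closed ordered $k_\omega$-spaces are normally ordered \cite[Thm.\ 2.7]{Mnorm}. For types (B) and (C), the inclusion $J(K\times[a,b])\supset J(K)\times[a,b]$ shows that $X^\times$ is causally locally compact. The product with $\R$ preserves both $\sigma$-compactness and the Lindel\"of property, so Prop.\ \ref{normal} applies.
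\end{proof}

\section{A sandwich theorem for rushing functions}

The first lemma is the ordered Kat\v{e}tov--Tong theorem \cite{P}. We give the short proof of the version that we need.

\begin{lemma}\label{KT}
Let $Y$ be normally ordered and let $U\le V$ be real isotone functions on $Y$, with $U$ upper and $V$ lower semi-continuous. There is a continuous isotone function $F$ with $U\le F\le V$.
\end{lemma}

\begin{proof}
Composing with an increasing homeomorphism $\R\to(0,1)$, we may assume $U$ and $V$ bounded.

Take any such bounded pair and $\epsilon>0$, and let the values lie in $[m,m+N\epsilon]$. For $k=1,\dots,N$ let $G_k:Y\to[0,1]$ be continuous and isotone, equal to $1$ on $\{U\ge m+k\epsilon\}$ and to $0$ on $\{V\le m+(k-1)\epsilon\}$. Then $m+\epsilon\sum_kG_k$ lies between $U-\epsilon$ and $V+\epsilon$.

Let $F_1$ be obtained in this way with $\epsilon=1/2$. Given $F_n$ with $U-2^{-n}\le F_n\le V+2^{-n}$, apply the construction with $\epsilon=2^{-n-1}$ to the pair
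\[
\max\{U,F_n-2^{-n}\}\le\min\{V,F_n+2^{-n}\}
\]
to get $F_{n+1}$. As $|F_{n+1}-F_n|\le2^{1-n}$, the sequence converges uniformly, and its limit is the required function.
\end{proof}

\begin{lemma}\label{average}
Let $X$ be a weakly stable spacetime with $X^\times$ normally ordered. Let $u\le v$ be real rushing functions, with $u$ upper and $v$ lower semi-continuous. There is $f\in\cR$ with $u\le f\le v$.
\end{lemma}

\begin{proof}
By Lemma \ref{KT} there is a continuous isotone $F:X^\times\to\R$ such that
\begin{equation}\label{bounds}
u(x)-r\le F(x,r)\le v(x)-r .
\end{equation}
Let $\chi(t):=\min\{1,\max\{0,t+\frac12\}\}$. For every $s\in\R$,
\begin{equation}\label{chi}
\int_\R[\chi(s-r)-\chi(-r)]\,\dd r=s .
\end{equation}
Define
\[
f(x):=\int_\R[\chi(F(x,r))-\chi(-r)]\,\dd r .
\]
Given $x_0$, by (\ref{bounds}) there is $N\ge1$ such that $F(x,-N)>\frac12$ and $F(x,N)<-\frac12$ for $x=x_0$, and hence for $x$ in a neighborhood of $x_0$. Since $F(x,\cdot)$ is non-increasing, for these $x$ the integrand vanishes outside $[-N,N]$. The integrand is jointly continuous, so $f$ is finite and continuous. Equations (\ref{bounds}) and (\ref{chi}) give $u\le f\le v$.

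Let $x\le y$ and $\delta=d(x,y)$. We have $(x,r-\delta)\le^\downarrow(y,r)$ for every $r$, so
\[
f(y)\ge\int_\R[\chi(F(x,r-\delta))-\chi(\delta-r)]\,\dd r+\int_\R[\chi(\delta-r)-\chi(-r)]\,\dd r=f(x)+\delta .\qedhere
\]
\end{proof}

This lemma does not yet show that $\cR\ne\emptyset$, because it needs finite bounds $u$ and $v$. The natural candidates are the McShane envelopes, cf.\ \cite[Lemma 3.5]{octet}, and they take infinite values. For a non-empty compact set $K$ and a continuous $g:K\to\R$ they are
\begin{equation}\label{env}
u_g(x):=\max_{p\in K}[g(p)+\tau(p,x)],\qquad v_g(x):=\min_{q\in K}[g(q)-\tau(x,q)].
\end{equation}
Both are rushing by (\ref{rti}), and $v_g\le g\le u_g$ on $K$. Maximizing an upper semi-continuous function over a compact factor gives an upper semi-continuous function, because the projection along that factor is a closed map. Thus $u_g<+\infty$ is upper semi-continuous and $v_g>-\infty$ is lower semi-continuous.

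\begin{theorem}\label{sandwich}
Let $X$ be tame. Let $u:X\to[-\infty,\infty)$ and $v:X\to(-\infty,\infty]$ be rushing, with $u$ upper semi-continuous, $v$ lower semi-continuous and $u\le v$. There is $f\in\cR$ with $u\le f\le v$.
\end{theorem}

\begin{proof}
There is an increasing sequence of non-empty compact sets $K_n$ such that $X=\bigcup_nJ(K_n)$, and such that a set is closed whenever its intersection with each $J(K_n)$ is closed. For type (A) take an admissible sequence. For types (B) and (C), causal local compactness and the Lindel\"of property allow us to choose the $K_n$ so that the sets $\Int J(K_n)$ cover $X$.

Let $D_n$ be the maximum of $d$ on $K_n\times K_n$. Choose $c_n\ge D_n+n$ such that $u\le c_n$ and $v\ge-c_n$ on $K_n$. Consider the envelopes
\[
u_n(x):=\max_{p\in K_n}\tau(p,x)-c_n,\qquad v_n(x):=c_n-\max_{q\in K_n}\tau(x,q).
\]
If $p\in K_n$ and $p\le x$, then $v(x)\ge v(p)+\tau(p,x)\ge\tau(p,x)-c_n$. Hence $u_n\le v$, and dually $u\le v_n$. For $p\in K_n$ and $q\in K_m$ we have $\tau(p,x)+\tau(x,q)\le D_{\max\{m,n\}}$, so
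\begin{equation}\label{key}
u_n\le v_m+D_{\max\{m,n\}}-c_n-c_m\le v_m .
\end{equation}
Therefore the rushing functions
\[
\tilde u:=\max\{u,\sup_nu_n\},\qquad \tilde v:=\min\{v,\inf_nv_n\}
\]
satisfy $u\le\tilde u\le\tilde v\le v$.

On $J(K_m)$ we have $u_m\ge-c_m$ and $v_m\le c_m$, so there $-c_m\le\tilde u\le\tilde v\le c_m$. In particular, $\tilde u$ and $\tilde v$ are real. On the same set, (\ref{key}) gives $u_n\le-n$ and $v_n\ge n$ for $n\ge m$. Thus on the closed set $J(K_m)$ only the finitely many indices $n\le c_m$ contribute to $\tilde u$ and $\tilde v$.

It follows that the sets $\{\tilde u\ge c\}$ and $\{\tilde v\le c\}$ meet each $J(K_m)$ in a closed set, so they are closed. Hence $\tilde u$ is upper and $\tilde v$ is lower semi-continuous. We conclude by Cor.\ \ref{prodnormal} and Lemma \ref{average}.
\end{proof}

\section{Recovering spacetime}

To produce pairs of rushing functions we work on two copies of the spacetime.

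\begin{lemma}\label{double}
Let $X$ be of type (A) or (B). Let $\sigma:X\times X\to\{-\infty\}\cup[0,\infty)$ be upper semi-continuous and such that, for all $p',p,q,q'$,
\begin{equation}\label{module}
\tau(p',p)+\sigma(p,q)+\tau(q,q')\le\sigma(p',q').
\end{equation}
Give $X_\sigma:=X\times\{0,1\}$ the time separation equal to $\tau$ on each copy, to $\sigma$ from copy $0$ to copy $1$, and to $-\infty$ from copy $1$ to copy $0$. Then $X_\sigma$ is a tame spacetime. Its continuous rushing functions are the pairs $f,g\in\cR$ such that $f(p)+\sigma(p,q)\le g(q)$ for all $p,q$.
\end{lemma}

\begin{proof}
The time separation is upper semi-continuous and vanishes on the diagonal. It satisfies the reverse triangle inequality by (\ref{rti}) and (\ref{module}). Its causal relation is antisymmetric because no point of copy $1$ precedes a point of copy $0$. The $k_\omega$ property and $\sigma$-compactness pass to $X_\sigma$. So does causal local compactness, since $J(K\times\{j\})\supset J(K)\times\{j\}$. The last statement restates the rushing condition.
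\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $(X,\sT,\le,d)$ be a tame spacetime.
\begin{itemize}
\item[(i)] $\cR\neq\emptyset$, and every real continuous rushing function on a compact subset extends to an element of $\cR$.
\item[(ii)] ${\le}={\le_\cR}$, and for all $x,y\in X$
\[
d(x,y)=\min_{f\in\cR}\,[f(y)-f(x)]^+ .
\]
\item[(iii)] $\sT=\sT_\cR$ iff $X$ is weakly convex. If $X$ is of type (C) or locally compact, this holds iff $X$ is stable.
\item[(iv)] If $X$ admits a time function, the rushing time functions induce the same topology, order and distance as $\cR$. A time function exists if $X\times X$ is hereditarily Lindel\"of. If $X$ is second-countable and weakly convex, countably many rushing time functions induce $\sT$, $\le$ and $d$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Theorem \ref{sandwich} with $u=-\infty$ and $v=+\infty$ gives $\cR\ne\emptyset$. Let $g$ be continuous and rushing on a non-empty compact set $K$. For $p,q\in K$ and $x\in X$,
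\[
g(p)+\tau(p,x)+\tau(x,q)\le g(p)+\tau(p,q)\le g(q).
\]
So the envelopes (\ref{env}) satisfy $u_g\le v_g$, and both equal $g$ on $K$. Any $f\in\cR$ between them extends $g$.

(ii) The inequality $d(x,y)\le[f(y)-f(x)]^+$ holds for every $f\in\cR$, with equality if $x=y$. Let $x\neq y$. If $x\le y$, set $g(x)=0$ and $g(y)=d(x,y)$. If $x\nleq y$, set $g(y)=0$ and $g(x)=d(y,x)+1$. In both cases $g$ is continuous and rushing on $\{x,y\}$, and its extension $f\in\cR$ gives equality. In the second case $f(x)>f(y)$, which proves ${\le}={\le_\cR}$.

(iii) We always have $\sT_\cR\subset\sT$. The topology $\sT_\cR$ has a basis of convex sets, namely the finite intersections of preimages of open intervals. So weak convexity, and hence stability, is necessary.

Let $X$ be of type (A) or (B), and let $O\ni x$ be open and convex. Set $\sigma=-\infty$ on $O\times O$ and $\sigma=\tau$ elsewhere. This function is upper semi-continuous. If the left-hand side of (\ref{module}) is finite, then $p'\le p\le q\le q'$ and $(p,q)\notin O\times O$. By convexity $(p',q')\notin O\times O$, so (\ref{module}) follows from (\ref{rti}).

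In $X_\sigma$ the point $(x,0)$ does not precede $(x,1)$, while $(z,0)$ precedes $(z,1)$ for every $z\notin O$. Applying (ii) to $X_\sigma$, we get $f,g\in\cR$ with $x\in\{f>g\}\subset O$. Thus weak convexity implies $\sT=\sT_\cR$.

A locally compact tame spacetime is $\sigma$-compact, hence of type (A). For locally compact $\sigma$-compact closed ordered spaces, local convexity implies complete order regularity, and hence weak convexity \cite[Cor.\ 2.14]{Mconv}. This settles the locally compact case.

Let $X$ be of type (C), and let $O$ be any convex neighborhood of $x$. Choose a compact $K\subset O$ with $x\in\Int J(K)$, and put $U=\Int J^+(K)$ and $V=\Int J^-(K)$. Then $x\in U\cap V\subset O$. The space $X$ has open hulls because $J^\pm(S\times\R)=J^\pm(S)\times\R$. So $U$ is increasing and $V$ is decreasing.

Fix $h\in\cR$. Let $v=+\infty$ on $U$ and $v=h$ elsewhere, and let $u=h(x)+1+\tau(x,\cdot)$. The function $v$ is rushing and lower semi-continuous, and $u=-\infty$ outside $U$. Theorem \ref{sandwich} gives $f\in\cR$ with $f(x)>h(x)$ and $f\le h$ outside $U$. Dually, there is $g\in\cR$ with $g(x)<h(x)$ and $g\ge h$ outside $V$. Hence $x\in\{g<h<f\}\subset O$, and stability implies $\sT=\sT_\cR$.

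(iv) Let $t$ be a time function, which we may take bounded. For $f\in\cR$ the functions $f+t/k$, $k\ge1$, are rushing time functions and converge uniformly to $f$. Adding uniform limits to a family changes none of the induced structures. This proves the first claim.

By (ii), for each rational $a\ge0$ the set $\{\tau<a\}$ is the union of the open sets $\{(x,y):f(y)-f(x)<a\}$, $f\in\cR$. If $X\times X$ is hereditarily Lindel\"of, a countable family $\{f_n\}$ suffices for all $a$. This family induces $\le$ and $d$, and $t=\sum_n2^{-n}\arctan f_n$ is a time function.

If $X$ is second-countable and weakly convex, the basis provided by $\sT=\sT_\cR$ contains a countable basis. So we can enlarge $\{f_n\}$ to a countable family that also induces $\sT$. The functions $f_n+t/k$ are then as required.
\end{proof}

For locally compact $\sigma$-compact stable spacetimes we recover \cite[Thm.\ 5.8]{M}. Proposition \ref{approx} gives a version in which compactness does not appear at all.

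\begin{corollary}
Every approximating Lindel\"of stable spacetime with continuous distance is $\cR$-completely regular.

In particular, consider a separable approximating Lorentzian pre-length space \cite{KS} whose causal relation is a closed order and whose time separation is finite and continuous. Its rushing time functions recover the order and the time separation. They also recover the topology iff the space is locally convex.
\end{corollary}

It is observed in \cite[Remark 5.12]{M} that optimal transport gives a distance formula on Polish spaces, but with functions that need be neither finite nor continuous. On tame spacetimes Thm.\ \ref{sandwich} removes this defect, and not only for Dirac measures. For related dualities see \cite{LM,BGMV,A}.

\begin{corollary}
Let $X$ be Polish and tame. Let $\mu,\nu$ be Borel probability measures, and let $h\in\cR$ be integrable for both. Then
\[
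\max_{\pi}\int\tau\,\dd\pi=\inf\Big\{\int f\,\dd\nu-\int f\,\dd\mu:\ f\in\cR,\ f-h\text{ bounded}\Big\},
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$, and the value $-\infty$ is allowed.
\end{corollary}

\begin{proof}
The inequality $\le$ is clear. The cost $c(x,y)=h(y)-h(x)-\tau(x,y)\in[0,\infty]$ is lower semi-continuous. By Kantorovich duality \cite[Thm.\ 5.10]{V}, $\min_\pi\int c\,\dd\pi$ is the supremum of $\int\alpha\,\dd\mu-\int\beta\,\dd\nu$ over the bounded continuous $\alpha,\beta$ with $\alpha(x)-\beta(y)\le c(x,y)$.

Fix such a pair, with $|\alpha|,|\beta|\le M$. For $\epsilon\in(0,1)$ take a compact set $K$ with $\mu(K),\nu(K)>1-\epsilon$. The envelopes over $K$ satisfy $u_{h+\alpha}\le v_{h+\beta}$. So there is $f\in\cR$ with $\alpha\le f-h\le\beta$ on $K$. Truncating $f$ between $h-M$ and $h+M$ preserves these inequalities and gives
\[
\int(f-h)\,\dd(\nu-\mu)\le\int\beta\,\dd\nu-\int\alpha\,\dd\mu+4M\epsilon .
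\]
Let $\epsilon\to0$ and optimize over $\alpha,\beta$.
\end{proof}

\subsection{Recovering the events}

So far the set $X$ has been given. We now regard $\cR$ as an abstract lattice with the operations $f\mapsto f+c$, $c\in\R$, and $f\mapsto2f$.

\begin{definition}
A \emph{character} is a map $\varphi:\cR\to\R$ that preserves $\max$ and $\min$ of pairs and satisfies $\varphi(f+c)=\varphi(f)+c$ for $c\in\R$. The characters carry the pointwise topology and order.
\end{definition}

Each $(x,r)\in X^\times$ defines the character $\ev_{(x,r)}(f):=f(x)-r$.

\begin{theorem}\label{events}
Let $X$ be tame and weakly convex. Then $\ev$ is a topological and order embedding of $X^\times$ into the space of characters. It is onto iff $X$ is globally hyperbolic.

Consequently, two such globally hyperbolic spacetimes are isomorphic iff there is an order isomorphism between their lattices $\cR$ that commutes with $f\mapsto f+c$ and $f\mapsto2f$.
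\end{theorem}

\begin{proof}
Fix $h\in\cR$. If $\varphi=\ev_{(x,r)}$, then $r=\varphi(2h)-2\varphi(h)$ and $f(x)=\varphi(f)+r$. As $\sT=\sT_\cR$, the map $\ev$ is a topological embedding. By Thm.\ \ref{main}(ii) and $2\cR\subset\cR$, we have $\tau(x,y)=\inf_{\cR}[f(y)-f(x)]$. This says that $\ev$ is an order embedding.

Suppose that $\ev$ is onto, and let $K$ be non-empty and compact. The characters with $\min_Kf\le\varphi(f)\le\max_Kf$ for all $f$ form a compact set, by Tychonoff's theorem. Its preimage under $\ev$ is compact and contains the closed set $J(K)\times\{0\}$. Hence $J(K)$ is compact.

Conversely, let $X$ be globally hyperbolic. If it is causally locally compact then it is locally compact, so in every case it is of type (A). We claim that
\begin{equation}\label{dom}
\text{for every continuous } w:X\to[0,\infty) \text{ there are } f,g\in\cR \text{ with } g-f\ge w .
\end{equation}
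Let
\[
\sigma(p,q):=\sup_{z\in X}[\tau(p,z)+w(z)+\tau(z,q)],
\]
which satisfies (\ref{module}). Let $K_n$ be admissible. For $p,q\in K_n$ the supremum can be restricted to the compact set $J(K_n)$. So on $K_n\times K_n$ the function $\sigma$ is upper semi-continuous and less than $+\infty$. As these sets are admissible for $X\times X$, the same holds globally. Since $\sigma(z,z)\ge w(z)$, any continuous rushing function on $X_\sigma$ gives (\ref{dom}).

Let $\varphi$ be a character. For a non-empty finite set $E\subset\cR$ put
\[
e_E:=\max_{f\in E}\,(f-\varphi(f))-\min_{f\in E}\,(f-\varphi(f))\ge0 .
\]
The character vanishes on both the maximum and the minimum. It is monotone and commutes with constants, so $\inf_Xe_E=0$.

Suppose that $\varphi$ is not in the image of $\ev$. Then each $x$ has $e_E(x)>0$ for some $E$. By the Lindel\"of property there is an increasing sequence $E_n$ such that
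\[
e:=\sum_{n\ge1}2^{-n}\min\{1,e_{E_n}\}
\]
is everywhere positive. By (\ref{dom}) there are $f,g\in\cR$ with $g-f\ge1/e$. Choose $x_n$ with $e_{E_n\cup\{f,g\}}(x_n)<2^{-n}$. Then $e(x_n)\le2^{1-n}$, and so
\[
2^{n-1}\le g(x_n)-f(x_n)\le\varphi(g)-\varphi(f)+1
\]
for all $n$, a contradiction. Hence $\ev$ is onto.

In this case $X$ is identified with the set of characters such that $\varphi(2f)=2\varphi(f)$ for all $f$. Its topology, order and distance are induced by the functions $\varphi\mapsto\varphi(f)$. This description uses only the stated operations, which proves the last claim.
\end{proof}

\section{The limits of the representation}

For closed preorders, obstructions to representation without compactness assumptions are known in utility theory, see e.g.\ \cite{BH}. In the next result the order is as simple as possible, and the obstruction comes from the distance.

\begin{theorem}\label{nogo}
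Let $Y$ be a metrizable space that is not locally compact or not $\sigma$-compact. Then $X=Y\times\{0,1\}$ carries a globally hyperbolic spacetime structure such that $d$ is continuous, $X^\times$ has open hulls, and $\cR=\emptyset$.
\end{theorem}

\begin{proof}
Let $\rho:Y\times Y\to[0,\infty)$ be continuous. Declare $(y,0)\le(y',1)$, with distance $\rho(y,y')$, for all $y,y'$. Let there be no other relations between distinct points. The order is closed and has no chain with three elements. So the reverse triangle inequality holds and every subset is convex, which makes the spacetime globally hyperbolic. The space $X$ has open hulls, and so does $X^\times$ by Prop.\ \ref{approx}(i).

An element of $\cR$ would give continuous functions $\alpha,\beta:Y\to\R$ with
\[
\rho(y,y')\le\alpha(y)+\beta(y').
\]
By Tietze's theorem we can prescribe $\rho$ freely on a closed discrete set. We do so in a way that makes this inequality impossible.

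Suppose that $y_0$ has no compact neighborhood. Choose an injective sequence $(a_n)$ without cluster points. For each $n$ choose an injective sequence $(b_{nk})_k$ without cluster points in the closed ball of radius $1/n$ about $y_0$. The pairs $(a_n,b_{nk})$ form a closed discrete set. Put $\rho(a_n,b_{nk})=k$. Then $\beta$ would be unbounded on every neighborhood of $y_0$, contrary to its continuity.

Otherwise $Y$ is locally compact and not $\sigma$-compact, hence not separable. It then contains a closed discrete set of distinct points $a_\xi$, $\xi<\omega_1$. We use a classical device. For each $\eta<\omega_1$ choose an injection $j_\eta:\eta\to\N$, and put $\rho(a_\xi,a_\eta)=j_\eta(\xi)$ for $\xi<\eta$. The numbers $\alpha(a_\xi)$ are bounded above on some countably infinite set of indices. For $\eta$ above all these indices, $j_\eta$ would be bounded on an infinite set, contrary to its injectivity.
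\end{proof}

The choice $Y=\mathbb{Q}$ shows that causal local compactness cannot be dropped from (B) or (C). The choice $Y=\ell^2$ gives a Polish counterexample. An uncountable discrete $Y$ shows that the Lindel\"of property cannot be dropped from (C).

The next example shows that open hulls cannot be dropped from (C), and that $\sigma$-compactness cannot be replaced by the Polish property in (B).

\begin{theorem}\label{tree}
There is a Polish, weakly convex, causally locally compact stable spacetime, with $d=0$, for which ${\le}\ne{\le_\cR}$.
\end{theorem}

\begin{proof}
Let $S$ be the set of finite sequences of natural numbers. Write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $sk$ for $s$ followed by $k$. Take two new symbols $p,q$, and let $p_s=sppp\cdots$ and $q_s=sqqq\cdots$. The set
\[
T:=\N^\N\cup\{p_s,q_s:s\in S\}
\]
is closed in $(\N\cup\{p,q\})^\N$, hence Polish. The points $p_s,q_s$ are isolated in $T$. Let $N_s$ be the clopen set of elements of $T$ that begin with $s$. The sets $N_s$ with $s\sqsubseteq z$ form a neighborhood base at $z\in\N^\N$.

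Let $X$ be the topological sum of $T$, of a point $a$, and, for each $s\in S$, of a convergent sequence $v_{sk}\to w_s$ ($k\to\infty$) with its limit. This space is Polish. Define the order by the following futures, where $z\in\N^\N$ and the undefined symbol $v_\emptyset$ is to be omitted:
\begin{align*}
J^+(p_s)&=N_s\cup\{q_t:t\sqsubseteq s\}\cup\{w_t,v_t:s\sqsubseteq t\}, & J^+(q_s)&=\{q_t:t\sqsubseteq s\},\\
J^+(z)&=\{z\}\cup\{q_t:t\sqsubseteq z\}, & J^+(w_s)&=\{w_s,v_s\},\\
J^+(a)&=\{a\}\cup\N^\N\cup\{q_t:t\in S\}, & J^+(v_s)&=\{v_s\}.
\end{align*}
Each listed set is closed and contains the futures of its elements, and no two distinct points precede each other. So this is an order.

To see that its graph is closed, it suffices to find for each $x$ a family of neighborhoods whose futures are closed and have intersection $J^+(x)$. For isolated points take the singleton. For $w_s$ take the sets $\{w_s\}\cup\{v_{sk}:k\ge n\}$. For $z$ take the sets $N_s$ with $s\sqsubseteq z$, whose futures are the sets $J^+(p_s)$.

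The neighborhoods of the first two kinds are open compact antichains, hence convex, while $N_s=J(\{p_s,q_s\})$. So $X$ is weakly convex and causally locally compact.

We have $a\nleq w_\emptyset$. Let $f$ be continuous and isotone, and let $c>f(w_\emptyset)$. If $f(w_s)<c$, then $f(w_{sk})\le f(v_{sk})<c$ for large $k$. By induction there is $z\in\N^\N$ such that $f(p_s)\le f(w_s)<c$ for all $s\sqsubseteq z$. These points $p_s$ converge to $z$, so $f(a)\le f(z)\le c$. Hence $f(a)\le f(w_\emptyset)$ for every $f\in\cR$.
\end{proof}

Tameness is sufficient but not necessary for the representation, since $\cR$-complete regularity passes to arbitrary subspaces. A variant of Nachbin's compactification gives an exact, though extrinsic, criterion.

\begin{proposition}\label{embed}
A weakly stable spacetime is $\cR$-completely regular iff it is isomorphic to a dense subspace of a locally compact $\sigma$-compact globally hyperbolic spacetime. In particular, every weakly convex tame spacetime has such a completion.
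\end{proposition}

\begin{proof}
Given such an embedding, the restrictions of the continuous rushing functions of the larger space induce the structure of $X$, by Thm.\ \ref{main}. Then so does the larger family $\cR$.

Conversely, fix $h\in\cR$ and let $\cF$ be the set of $f\in\cR$ with $f-h$ bounded. For $f\in\cR$ and $c>0$, the truncation $f_c=\min\{\max\{f,h-c\},h+c\}$ belongs to $\cF$. It equals $f$ on the $\sT_\cF$-open set $\{|f_c-h|<c\}$, and these sets increase to $X$ as $c\to\infty$. So $\cF$ induces the same structure as $\cR$.

Let $\hat X$ be the closure of the image of $X$ in $\R^\cF$. The coordinate functions $\xi_f$ make it a stable spacetime \cite[Thm.\ 4.1]{M} that contains $X$ as a dense subspace. Each $\xi_f-\xi_h$ is bounded on $\hat X$, so the sets $\{|\xi_h|\le n\}$ are compact. They are convex and their interiors cover $\hat X$. Hence $\hat X$ is locally compact, $\sigma$-compact and globally hyperbolic.
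\end{proof}

\section{Conclusions}

The recovery of spacetime from its rushing functions does not require compact neighborhoods. On $\sigma$-compact spaces it is enough that small compact sets generate neighborhoods through the causal order. When the distance is continuous and the chronological relation approximates each event, two points suffice for this, and $\sigma$-compactness can be weakened to the Lindel\"of property. In both cases the topology is recovered under a convexity condition that is also necessary. Theorems \ref{nogo} and \ref{tree} show that no hypothesis in (B) or (C) can be omitted.

The sandwich theorem also adds to what was known in the locally compact case. It yields extensions from compact sets and attainment in the distance formula. It also identifies global hyperbolicity with the property that the product space $X^\times$ is the whole space of characters of $\cR$.

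\end{document}
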